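\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}
\title[Lamplighters, forests and the Dixmier problem]{Lamplighters, forests and\\ the Dixmier problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monod and Ozawa showed that the wreath product of an infinite abelian group with a non-amenable group is never unitarisable. We give a short and elementary proof. The lamps encode a random graph, and deleting its cycles leaves a forest of infinite expected degree. Orienting this forest gives an explicit uniformly bounded representation that is not unitarisable.
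\end{abstract}
\maketitle

\section{Introduction}

Call a group \emph{unitarisable} if each of its uniformly bounded Hilbert space representations preserves some equivalent inner product. This property is inherited by quotients and, through induction of representations, by subgroups; see~\cite{Pisier_survey}. It holds for amenable groups by the theorem of Day~\cite{Day} and Dixmier~\cite{Dixmier}, and the converse is known as Dixmier's problem.

Monod and Ozawa~\cite{Monod-Ozawa} proved the converse up to an abelian extension (Theorem~\ref{thm:wreath} below), and Alpeev~\cite{Alpeev} extended their result to finite lamps. A recent preprint of OpenAI~\cite{OpenAI} solves Dixmier's problem for all discrete groups. Our aim is a proof of the Monod--Ozawa theorem that is simpler than the arguments of these papers and independent of their results.

\medskip

\begin{flushright}
\itshape
Who can impress the forest, bid the tree\\
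Unfix his earth-bound root?\footnote{Shakespeare, \emph{Macbeth}, 4:1.}
\end{flushright}
Given groups $A$ and $G$, let $G$ shift the finitely supported maps $G\to A$. The resulting semidirect product $A\wr G=\big(\bigoplus_G A\big)\rtimes G$ is the \emph{wreath product}, or \emph{lamplighter group}, with lamps in $A$.

\begin{thm}[Monod--Ozawa]\label{thm:wreath}
Let $G$ be an arbitrary group. Each of these conditions implies the other two:
\begin{itemize}
\item[(i)] $G$ is amenable;
\item[(ii)] $A\wr G$ is unitarisable whenever $A$ is abelian;
\item[(iii)] there is an infinite abelian group $A$ such that $A\wr G$ is unitarisable.
\end{itemize}
\end{thm}

The original proof, also expounded in~\cite{Pisier_report}, induces a bounded cohomology class from a free group. It depends on the theorem of Gaboriau and Lyons~\cite{Gaboriau-Lyons}, which finds a free action of a free group within the orbits of a Bernoulli shift. The proof in~\cite{OpenAI} starts from Kesten's criterion. It then needs a matching argument, a random matrix estimate by concentration and nets, bounds for operators with matrix coefficients, and a direct sum over a sequence of scales.

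We also start from Kesten's criterion, but a single geometric series then replaces all these ingredients. Join pairs of points of $G$ independently, with probabilities given by a tail of the Green function of a random walk. The expected number of edges at a vertex is infinite, whereas the expected number of cycles through it is finite. The edges lying on no cycle therefore form a forest of infinite expected degree, and the classical construction for a tree can be applied to this forest directly. The lamps are essential here, so the argument does not give the stronger theorem of~\cite{OpenAI}.

For completeness, we also recall how the application to Burnside groups follows.

\begin{thm}[Monod--Ozawa]\label{thm:Burnside}
If $n\geq 3$ and $p\geq 665$ are odd, then no free Burnside group $B(m,np)$ of rank $m\geq 2$ is unitarisable.
\end{thm}

\subsection*{Sources}
Letting the lamps act as multiplication operators on a Bernoulli shift is the idea of~\cite{Monod-Ozawa}. The cocycle of a rooted tree and the comparison of rows with columns go back to Pytlik--Szwarc~\cite{Pytlik-Szwarc} and Bo\.zejko--Fendler~\cite{Bozejko-Fendler}. Random forests were brought to Dixmier's problem by Epstein and Monod, and we root our trees as in~\cite[Proposition~2.3]{Epstein-Monod}. The count of cycles is adapted from Thom's estimate for minimal spanning forests~\cite[Theorem~1]{Thom}. What we add is the choice of percolation, which reaches infinite degree in one step, and the observation that the bare forest suffices for wreath products: it need not be ergodic, nor come from an action of a free group.

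\section{Proofs}

We begin with the standard triangular construction. Let $\pi$ be a unitary representation of a group $H$ on $\cH$, and let $\sL(\cH)$ denote the bounded operators. Suppose that $C\colon H\to\sL(\cH)$ is bounded and is a \emph{cocycle}, that is, $C(hh')=C(h)+\pi(h)C(h')\pi(h)^{-1}$. Then
\[
\sigma(h)=\begin{pmatrix}\pi(h)&C(h)\pi(h)\\0&\pi(h)\end{pmatrix}
\]
defines a uniformly bounded representation on $\cH\oplus\cH$. If $\sigma$ preserves an equivalent inner product, the corresponding orthogonal complement of $\cH\oplus 0$ is closed and invariant. This complement is the graph $\{(T\xi,\xi):\xi\in\cH\}$ of an operator $T$, which is bounded by the closed graph theorem. The invariance of the graph says that
\begin{equation}\label{eq:inner}
C(h)=T-\pi(h)T\pi(h)^{-1}\qquad(h\in H).
\end{equation}

\medskip

We turn to Theorem~\ref{thm:wreath}. If $G$ is amenable and $A$ is abelian, then $A\wr G$ is amenable, so (i)$\Rightarrow$(ii) follows from the Day--Dixmier theorem. The implication (ii)$\Rightarrow$(iii) is trivial. It remains to take $G$ non-amenable and $A$ infinite abelian, and to find a bounded cocycle of $H=A\wr G$ that is not of the form~\eqref{eq:inner}. Passing to subgroups, we assume that $G$ is finitely generated and that $A$ is countably infinite.

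\medskip

\noindent\emph{The forest.}
Let $S$ be a finite symmetric generating set of $G$. Let $R$ be the operator on $\ell_2G$ whose entry $R(x,y)$ is $1/|S|$ if $x^{-1}y\in S$ and zero otherwise. Kesten's criterion~\cite{Kesten} states that $\|R\|<1$ when $G$ is non-amenable. Hence, for $n$ large enough,
\[
M=R^{n}+R^{n+1}+R^{n+2}+\cdots\qquad\text{satisfies}\qquad\|M\|<1.
\]
We have $M(x,y)=p(x^{-1}y)$ for a function $p\colon G\to[0,1]$ with $p(s)=p(s^{-1})$. Every row of every $R^k$ has sum one, so $\sum_s p(s)=\infty$.

The Pontryagin dual $\widehat A$ is an infinite compact metrisable group. Its Haar probability measure thus has no atoms, and we can choose independent Borel sets $E_s\se\widehat A$, for $s\in G$, of measure $\sqrt{p(s)}$. Give $X=\widehat A^{\,G}$ the product measure, which is preserved by the shift $(g\omega)(x)=\omega(g^{-1}x)$. For $\omega\in X$, define a graph with vertex set $G$ by joining $x\neq y$ when
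\[
\omega(x)\in E_{x^{-1}y}\qquad\text{and}\qquad\omega(y)\in E_{y^{-1}x}.
\]
The edges $\{x,y\}$ occur independently, with probability $M(x,y)$. Let $F_\omega$ be the set of those edges of this graph that lie on no cycle. It is a forest, and $F_{g\omega}=gF_\omega$. Since there are only countably many possible cycles, it depends measurably on $\omega$.

Before the deletion, the identity $e$ has expected degree $\sum_{s\neq e}p(s)=\infty$. Each deleted edge at $e$ is the first edge of a cycle $e,x_1,\dots,x_{k-1},e$ made of $k\geq3$ distinct edges. By independence, the expected number of such cycles is at most
\[
\sum_{k\geq3}\ \sum_{x_1,\dots,x_{k-1}}M(e,x_1)\cdots M(x_{k-1},e)
\ =\ \sum_{k\geq3}M^k(e,e)\ \leq\ \sum_{k\geq3}\|M\|^k,
\]
which is finite. Consequently, \emph{the expected degree of $e$ in $F_\omega$ is infinite.}

\medskip

\noindent\emph{The cocycle.}
By a \emph{kernel} we mean a matrix $K=(K(x,y))_{x,y\in G}$ with entries in $L^2(X)$. We write $K_\omega$ for its value at $\omega$, and we let $G$ act on kernels by
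\[
(gK)_\omega(x,y)=K_{g^{-1}\omega}(g^{-1}x,g^{-1}y).
\]
The adjacency matrix of the forest is a $G$-invariant kernel $F$.

Fix an enumeration of $G$ and root each tree of $F_\omega$ at its first vertex. Set $P_\omega(x,y)=1$ if $y$ is the neighbour of $x$ in the direction of the root, and $P_\omega(x,y)=0$ otherwise. This is measurable in $\omega$. Each row of $P_\omega$ has at most one non-zero entry, and $P+P^{\mathrm t}=F$, where ${}^{\mathrm t}$ denotes the transpose. Since $F$ is invariant, $gP$ has the same two properties for every $g\in G$. The matrix $(gP-P)_\omega$ is therefore antisymmetric, with rows of $\ell_1$-norm at most $2$. Its columns then obey the same bound, and Schur's test shows that it has norm at most $2$ on $\ell_2G$. Applying it for each $\omega$, we regard $gP-P$ as an operator of norm at most $2$ on $\cH=L^2(X\times G)$.

The elements $a$ of $N=\bigoplus_G A$ are precisely the characters of the compact group $X$, via $a(\omega)=\prod_x\langle\omega(x),a_x\rangle$. The formula
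\[
(\pi(ag)\xi)(\omega,x)=a(\omega)\,\xi(g^{-1}\omega,g^{-1}x)\qquad(a\in N,\ g\in G)
\]
defines a unitary representation of $H$ on $\cH$. If a bounded operator is given by a kernel $K$, then its conjugate by $\pi(ag)$ is given by $gK$. It follows that
\[
C(ag)=gP-P
\]
is a bounded cocycle of $H$.

\medskip

\noindent\emph{The contradiction.}
Suppose that $T\in\sL(\cH)$ satisfies~\eqref{eq:inner}. As $C$ vanishes on $N$, the operator $T$ commutes with $\pi(N)$. Decompose $T$ into blocks along $\cH=\bigoplus_G L^2(X)$. Each block $B$ satisfies $Ba=a\cdot B1$ for every character $a$. The characters span a dense subspace of $L^2(X)$, so $B$ is multiplication by the function $B1$. Thus $T$ is given by a kernel, and~\eqref{eq:inner} becomes $gP-P=T-gT$. In other words, the kernel $Q=P+T$ is $G$-invariant.

For any kernel $K$, define two quantities in $[0,\infty]$ by
\[
\row(K)=\Big(\sum_{y\in G}\|K(e,y)\|_2^2\Big)^{1/2},\qquad
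\col(K)=\Big(\sum_{x\in G}\|K(x,e)\|_2^2\Big)^{1/2}.
\]
The invariance of $Q$ and of the measure gives $\|Q(e,y)\|_2=\|Q(y^{-1},e)\|_2$, whence $\col(Q)=\row(Q)$. Moreover, $\col(T)$ and $\row(T)$ are the norms of the images of the unit vector $1\otimes\delta_e$ under $T$ and $T^*$, so both are at most $\|T\|$. Finally, $\row(P)\leq1$. The triangle inequality now yields
\[
\col(P)\ \leq\ \col(Q)+\|T\|\ =\ \row(Q)+\|T\|\ \leq\ 1+2\|T\|.
\]
But $P$ takes only the values $0$ and $1$, so $\row(P)^2+\col(P)^2$ is the expected degree of $e$ in the forest, which is infinite. This contradiction proves Theorem~\ref{thm:wreath}.\qed

\medskip

The vectors $\pi(h)(1\otimes\delta_e)$, for $h\in H$, form an orthonormal basis of $\cH$. Thus, for $A$ and $G$ as above, the non-unitarisable representation $\sigma$ is an extension of the regular representation of $A\wr G$ by itself, and $\|\sigma(h)\|\leq3$ for all $h$.

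\begin{proof}[Proof of Theorem~\ref{thm:Burnside}]
We follow~\cite{Monod-Ozawa}. For odd $k\geq665$, the group $B(2,k)$ is non-amenable (Adyan~\cite{Adyan}) and contains a copy of $B(\aleph_0,k)$ (\v Sirvanjan~\cite{Shirvanjan}). Suppose that $B(m,np)$ is unitarisable. Then so is its quotient $B(2,np)$, hence also $B(\aleph_0,np)$, and hence every countable group satisfying the law $h^{np}=e$. One such group is $\big(\bigoplus_{\NN}\ZZ/n\ZZ\big)\wr B(2,p)$, because its $p$-th powers lie in the subgroup of lamp configurations. This contradicts Theorem~\ref{thm:wreath}.
\end{proof}

\begin{thebibliography}{Tho16}

\bibitem[Ady82]{Adyan}
S. I. Adyan,
Random walks on free periodic groups.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46} (1982), 1139--1149.

\bibitem[Alp20]{Alpeev}
A. Alpeev,
Lamplighters over non-amenable groups are not strongly Ulam stable.
arXiv:2009.11738.

\bibitem[BF91]{Bozejko-Fendler}
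M. Bo\.zejko and G. Fendler,
Herz--Schur multipliers and uniformly bounded representations of discrete groups.
\emph{Arch. Math. (Basel)} \textbf{57} (1991), 290--298.

\bibitem[Day50]{Day}
M. M. Day,
Means for the bounded functions and ergodicity of the bounded representations of semi-groups.
\emph{Trans. Amer. Math. Soc.} \textbf{69} (1950), 276--291.

\bibitem[Dix50]{Dixmier}
J. Dixmier,
Les moyennes invariantes dans les semi-groupes et leurs applications.
\emph{Acta Sci. Math. Szeged} \textbf{12} (1950), 213--227.

\bibitem[EM09]{Epstein-Monod}
I. Epstein and N. Monod,
Non-unitarisable representations and random forests.
\emph{Int. Math. Res. Not.} (2009), no.~22, 4336--4353. arXiv:0811.3422.

\bibitem[GL09]{Gaboriau-Lyons}
D. Gaboriau and R. Lyons,
A measurable-group-theoretic solution to von Neumann's problem.
\emph{Invent. Math.} \textbf{177} (2009), 533--540.

\bibitem[Kes59]{Kesten}
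H. Kesten,
Full Banach mean values on countable groups.
\emph{Math. Scand.} \textbf{7} (1959), 146--156.

\bibitem[MO10]{Monod-Ozawa}
N. Monod and N. Ozawa,
The Dixmier problem, lamplighters and Burnside groups.
\emph{J. Funct. Anal.} \textbf{258} (2010), 255--259. arXiv:0902.4585.

\bibitem[Ope26]{OpenAI}
OpenAI,
Unitarizability implies amenability for discrete groups.
\emph{Preprint}, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Pis05]{Pisier_survey}
G. Pisier,
Are unitarizable groups amenable?
\emph{Infinite groups: geometric, combinatorial and dynamical aspects,}
323--362, Progr. Math., 248, Birkh\"auser, Basel, 2005.

\bibitem[Pis11]{Pisier_report}
G. Pisier,
On the Dixmier problem (Seminar report after Monod--Ozawa, JFA 2010).
arXiv:1109.1863.

\bibitem[PS86]{Pytlik-Szwarc}
T. Pytlik and R. Szwarc,
An analytic family of uniformly bounded representations of free groups.
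\emph{Acta Math.} \textbf{157} (1986), 287--309.

\bibitem[\v Sir76]{Shirvanjan}
V. L. \v Sirvanjan,
Imbedding of the group $B(\infty,n)$ in the group $B(2,n)$.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{40} (1976), 190--208.

\bibitem[Tho16]{Thom}
A. Thom,
The expected degree of minimal spanning forests.
\emph{Combinatorica} \textbf{36} (2016), 591--600. arXiv:1306.0303.

\end{thebibliography}

\end{document}
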